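\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\intd}{\int_{\R^2}}

\title[Planar Schr\"odinger-Poisson systems with zero mass]{Planar Schr\"odinger-Poisson systems with zero mass:\\ a short proof of existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bernini, Romani and Tarsi on positive solutions of a planar Schr\"odinger-Poisson system with zero mass and a nonlinearity of subcritical or critical exponential growth. The associated logarithmic Choquard equation is first solved among radial functions on a ball, by the classical mountain pass theorem. Newton's formula for the potential then gives pointwise bounds which do not depend on the radius, and the Arzel\`a-Ascoli theorem produces a solution in the plane. The proof uses neither Trudinger-Moser inequalities nor concentration-compactness. It also needs fewer hypotheses: the assumption on the growth of $f'$ is dropped, and so is the numerical threshold in the critical case.
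\end{abstract}

\maketitle

\section{Introduction}

This note concerns positive solutions of the planar Schr\"odinger-Poisson system
\begin{equation}\label{system}
\begin{cases}
-\Delta u=\Phi f(u)&\text{in }\R^2,\\
-\Delta\Phi=2\pi F(u)&\text{in }\R^2,
\end{cases}
\end{equation}
where $F(t):=\int_0^tf(s)\dd s$. Taking for $\Phi$ the logarithmic potential
\[
\Phi_u(x):=\intd\ln\frac1{|x-y|}\,F(u(y))\dd y\,,
\]
one is left with the Choquard equation
\begin{equation}\label{equation}
-\Delta u=\Phi_uf(u)\quad\text{in }\R^2.
\end{equation}
This equation has no mass term, its kernel is unbounded from above and from below, and $f$ is allowed to grow like $\e^{\alpha_0s^2}$. Bernini, Romani and Tarsi \cite{BRT} showed that it nevertheless has a positive solution. Our purpose is to prove their theorem by elementary means.

\medskip
When a mass term is present and $f(u)=u$, the equation was solved by shooting in \cite{CSV}, and its variational theory goes back to Stubbe \cite{St} and to Cingolani and Weth \cite{CW1}. Cassani and Tarsi \cite{CT} reached general nonlinearities of critical growth by working in a Sobolev space with a logarithmic weight. Cassani, Du and Liu \cite{CDL} later gave another proof, among radial functions of $H^1(\R^2)$, in which the logarithm is approximated by power kernels as in \cite{LRTZ}.

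\medskip
Without mass, the linear coupling perturbed by a local term is studied in \cite{WCR,ChT,CSTW}, and a general coupling with a weighted operator in \cite{Ro}. For \eqref{equation} itself, the only proof known to us is that of \cite{BRT}, which is set in a weighted space on the whole plane. It requires weighted inequalities of Trudinger-Moser and Cao type, Cerami sequences satisfying an additional scaling identity, a vanishing argument in the style of Lions, and a long proof of strong convergence. None of these appears below, and no result of \cite{BRT} is used.

\medskip
We assume that $f\in C^1(\R)$ is positive on $(0,+\infty)$ and zero on $(-\infty,0]$, and that
\begin{itemize}
\item[$(f_1)$] $f(s)\asymp s^{p-1}$ as $s\to0^+$, for some $p>2$;
\item[$(f_2)$] $\tau\le F(s)f'(s)/f(s)^2\le C$ for all $s>0$, with constants $C>\tau>0$.
\end{itemize}
At infinity, $f$ is either subcritical or critical:
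\begin{itemize}
\item[$(f_{sc})$] $f(s)\e^{-\alpha s^2}\to0$ as $s\to+\infty$, for every $\alpha>0$;
\item[$(f_c)$] there is $\alpha_0>0$ such that, as $s\to+\infty$, $f(s)\e^{-\alpha s^2}$ tends to $0$ if $\alpha>\alpha_0$ and to $+\infty$ if $\alpha<\alpha_0$.
\end{itemize}
In the critical case we also need
\begin{itemize}
\item[$(f_3)$] $F(s)f'(s)/f(s)^2\to1$ as $s\to+\infty$;
\item[$(f_4')$] $\limsup_{s\to+\infty}s^pF(s)\e^{-\alpha_0s^2}>0$.
\end{itemize}
Solutions are understood as in \cite{BRT}. Fix $b>1$, put $\omega(x):=\ln(b+|x|)$, and let
\[
X=D^{1,2}L^p_\omega(\R^2):=\big\{u\in L^p(\R^2,\omega\dd x)\,\big|\,\nabla u\in L^2(\R^2)\big\},
\]
normed by $\|\nabla u\|_2+\|u\|_{L^p(\omega\dd x)}$.

\begin{Def}[Solution of \eqref{equation}]\label{def:eq}
A function $u\in X$ is a \emph{weak solution} of \eqref{equation} if
\begin{equation}\label{weak}
\intd\nabla u\cdot\nabla\varphi\dd x=\intd\Phi_uf(u)\varphi\dd x\qquad\text{for all }\varphi\in X.
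\end{equation}
\end{Def}

\begin{Th}[Existence for \eqref{equation}]\label{thm:eq}
Assume $(f_1)$, $(f_2)$, and one of the following:
\begin{itemize}
\item[i)] $(f_{sc})$;
\item[ii)] $(f_c)$, $(f_3)$ and $(f_4')$.
\end{itemize}
Then \eqref{equation} has a positive weak solution $u$. Moreover, $u$ is of class $C^2$, radial and nonincreasing in $|x|$, and $u(x)\le C(1+|x|)^{-4/(2p-1)}$.
\end{Th}

To state the result for the system, let $L_s(\R^2)$, $s>0$, be the space of measurable functions $\Phi$ for which $\Phi/(1+|x|^{2+2s})$ is integrable.

\begin{Def}[Solution of \eqref{system}]\label{def:sys}
A pair $(u,\Phi)\in X\times L_1(\R^2)$ is a \emph{weak solution} of \eqref{system} if \eqref{weak} holds with $\Phi$ in place of $\Phi_u$, and $\intd\Phi\,(-\Delta\varphi)\dd x=2\pi\intd F(u)\varphi\dd x$ for every Schwartz function $\varphi$.
\end{Def}

\begin{Th}[Existence for \eqref{system}]\label{thm:sys}
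If $u$ is the solution given by Theorem \ref{thm:eq}, then $\Phi_u\in L_s(\R^2)$ for all $s>0$, and $(u,\Phi_u)$ is a weak solution of \eqref{system}.
\end{Th}

\begin{Rem}
These statements contain \cite[Theorems 1.2 and 1.5]{BRT}.
\begin{enumerate}
\item In place of $(f_4')$, it is assumed in \cite{BRT} that
\[
(f_4)\qquad\lim_{s\to+\infty}s^3f(s)F(s)\e^{-2\alpha_0s^2}\ge\beta>\mathcal V
\]
for an explicit constant $\mathcal V>0$. Any $\beta>0$ already implies $(f_4')$, see Section \ref{sec:consequences}.
\item The growth condition $(f_5)$ on $f'$ and the lower bound on $f$ in the subcritical case, both imposed in \cite{BRT}, are not needed.
\item Our solution is a limit of mountain pass solutions on balls. We do not study its minimax characterisation in $X$, nor the weighted inequalities of \cite{BRT}.
\end{enumerate}
\end{Rem}

The proof rests on one observation. A nonnegative radial solution on a ball $B_R$, $R\ge3$, is nonincreasing, and outside the unit ball its potential is negative and acts as an absorption. Integrating the equation over an annulus then gives
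\[
r^4F(u(r))f(u(r))\le-4\pi u'(2)\qquad\text{for }r\ge3\,.
\]
As $R\to+\infty$, this inequality bounds $u$ away from the origin, provides an integrable majorant for $\omega F(u)$, and prevents $u$ from tending to zero.

Several other ingredients are borrowed. The test function $F(u)/f(u)$ and the auxiliary function $G$ of Lemma \ref{lem:majorant} are due to Cassani and Tarsi \cite{CT}, and are used in \cite{CDL,BRT} as well. Newton's formula was applied to the logarithmic energy of $F(u)$ in \cite{CW2}, see also \cite{CC}. Approximation by radial problems on large balls is the local method of Berestycki and Lions \cite{BL}. The radial estimate \eqref{radial} and the test functions of Lemma \ref{lem:level} come from Moser \cite{Mo}, and their use to bound a minimax level from \cite{dFMR}. Dilated Moser functions occur in \cite{IMN} and in \cite[Section 2]{BRT}, and paths made of rays and dilations in \cite{JT}.

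\medskip
\noindent\textbf{Overview.} Section \ref{sec:prelim} collects the preliminaries. In Section \ref{sec:var} we set up the problem on a ball, and in Section \ref{sec:PS} we solve it. Section \ref{sec:existence} contains the estimates independent of the radius and the proof of Theorem \ref{thm:eq}. Theorem \ref{thm:sys} is proved in Section \ref{sec:system}.

\medskip
\noindent\textbf{Notation.} $B_r$ is the ball of radius $r$ centred at the origin, $\|\cdot\|_q$ is the $L^q$-norm, $t_+:=\max\{t,0\}$ and $\ln^+t:=(\ln t)_+$. For a radial function we write $u(r)$ for its value on $|x|=r$. We write $g_1\asymp g_2$ if $g_1/g_2$ lies between two positive constants, and $C$ denotes a positive constant which may vary. The hypotheses of Theorem \ref{thm:eq} are always in force, and \emph{in the subcritical case we set $\alpha_0:=0$}.

\section{Preliminaries and pointwise inequalities}\label{sec:prelim}

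\subsection{Consequences of the assumptions}\label{sec:consequences}
Define
\[
h(s):=\frac{F(s)}{f(s)}\,,\qquad\theta(s):=\frac{F(s)f'(s)}{f(s)^2}\qquad\text{for }s>0\,,
\]
and $h(s):=0$, $\theta(s):=1$ for $s\le0$. Thus $fh=F$ on $\R$, and $h'=1-\theta$ on $\R\setminus\{0\}$.
\begin{itemize}
\item[i)] By $(f_2)$, $f$ is nondecreasing, so $F(s)\le sf(s)$ and $h$ is continuous at $0$. Hence $h$ is Lipschitz and $0<h(s)\le(1-\tau)s$ for $s>0$. In particular $\tau<1$, and $\tau\le\theta\le C$ on all of $\R$.
\item[ii)] Integrating $F'/F\ge1/((1-\tau)s)$ gives $F(s)\ge F(1)s^{1/(1-\tau)}$ for $s\ge1$. Hence $F(s)/s\to+\infty$ as $s\to+\infty$.
\item[iii)] By $(f_1)$, on every interval $(0,B]$ we have $f(s)\asymp s^{p-1}$ and $F(s)\asymp s^p$.
\item[iv)] If $(f_4)$ holds with some $\beta>0$, then for large $s$
\[
(F^2)'(s)\ge\beta s^{-3}\e^{2\alpha_0s^2}\ge\frac\beta{4\alpha_0}\big(s^{-4}\e^{2\alpha_0s^2}\big)'.
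\]
Integration gives $\liminf_{s\to+\infty}s^2F(s)\e^{-\alpha_0s^2}>0$, which implies $(f_4')$ because $p>2$.
\end{itemize}

\subsection{A majorant for radial functions}
If $v\in H^1(B_L)$ is radial, the Cauchy-Schwarz inequality applied to $\int_r^Lv'(t)\dd t$ yields
\begin{equation}\label{radial}
|v(r)-v(L)|^2\le\frac1{2\pi}\ln\frac Lr\int_{B_L}|\nabla v|^2\dd x\,,\qquad0<r\le L\,.
\end{equation}
The following consequence is all we need to handle the exponential growth.

\begin{Lem}\label{lem:majorant}
Let $\alpha>\alpha_0$ and $K,L,B>0$. There is $C=C(f,\alpha,K,L,B)$ such that every radial $u\in H^1(B_L)$ with $u(L)\le B$ and $\int_{B_L}\theta(u)|\nabla u|^2\dd x\le K$ satisfies
\[
f(u)+F(u)\le C|x|^{-\alpha K/(2\pi)}\quad\text{in }B_L\setminus\{0\}\,.
\]
\end{Lem}
\begin{proof}
The function $G(s):=\int_0^s\sqrt{\theta(t)}\dd t$ is increasing and Lipschitz. We have $G(s)\ge\sqrt\tau s$ for $s\ge0$, and in the critical case $G(s)/s\to1$ as $s\to+\infty$ by $(f_3)$. Since $F(s)\le sf(s)$, in both cases
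\[
\limsup_{s\to+\infty}\frac{\ln(f(s)+F(s))}{(G(s)-G(B))^2}\le\alpha_0<\alpha\,.
\]
Therefore $f(s)+F(s)\le C\exp\big(\alpha(G(s)-G(B))_+^2\big)$ for all $s\in\R$. Now $|\nabla G(u)|^2=\theta(u)|\nabla u|^2$ and $G(u(L))\le G(B)$, so \eqref{radial} with $v=G(u)$ gives $(G(u(r))-G(B))_+^2\le\frac K{2\pi}\ln\frac Lr$. The two inequalities together prove the lemma.
\end{proof}

\subsection{Two classical results}
The mean of $\ln|x-y|$ over the circle $|y|=\rho$ is $\ln\max\{|x|,\rho\}$. Hence, if $u$ is radial and $(1+|\ln|y||)F(u)$ is integrable, we have Newton's formula (see \cite[Theorem 9.7]{LL})
\begin{equation}\label{Newton}
\Phi_u(x)=-\intd\ln\max\{|x|,|y|\}\,F(u(y))\dd y\,.
\end{equation}
So $\Phi_u$ is radial, continuous and \emph{nonincreasing}. Setting $M(u):=\intd F(u)\dd x$, we also read off from \eqref{Newton} that
\begin{gather}
\Phi_u(x)\le-M(u)\ln|x|\,,\qquad\Phi_u(x)\le\int_{B_1}\ln\frac1{|y|}\,F(u(y))\dd y\,,\label{Phi:upper}\\
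|\Phi_u(x)|\le\intd\big(|\ln|y||+\ln^+|x|\big)F(u(y))\dd y\,.\label{Phi:abs}
\end{gather}

We use the mountain pass theorem \cite{AR} in the form given in \cite[Theorem 2.2]{BN}.

\begin{Prop}[Mountain pass theorem]\label{MP}
Let $H$ be a Hilbert space and $I\in C^1(H)$ with $I(0)=0$. Suppose that $\inf_{\|u\|=\rho}I(u)>0$ for some $\rho>0$, and that $I(e)<0$ for some $e$ with $\|e\|>\rho$. Let $c$ be the infimum of $\max_\gamma I$ over all continuous paths $\gamma$ from $0$ to $e$. Then $c>0$, and there is a sequence $\{u_n\}_n\subset H$ with $I(u_n)\to c$ and $I'(u_n)\to0$.
\end{Prop}

\section{The variational framework on a ball}\label{sec:var}

Let $H_R$ be the space of radial functions in $H^1_0(B_R)$, extended by zero to $\R^2$, with norm $\|u\|:=\|\nabla u\|_2$. On $H_R$ we consider
\[
\cI(u):=\frac12\|u\|^2-\frac12V(u)\,,\qquad V(u):=\intd\intd\ln\frac1{|x-y|}\,F(u(x))F(u(y))\dd x\dd y\,.
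\]
The spaces $H_R$ increase with $R$, and these formulas do not involve $R$.

\begin{Prop}\label{prop:C1}
The functional $\cI$ is of class $C^1$ on $H_R$, with
\[
\cI'(u)[v]=\intd\nabla u\cdot\nabla v\dd x-\intd\Phi_uf(u)v\dd x\,,
\]
and $V(u)=o(\|u\|^2)$ as $u\to0$ in $H_R$.
\end{Prop}
\begin{proof}
Let $u_n\to u$ in $H_R$. By \eqref{radial}, $u_n\to u$ uniformly outside every ball centred at the origin. Fix $\alpha>\alpha_0$. Since $\theta$ is bounded and $|\nabla u_n|^2$ converges in $L^1$, there is $L\in(0,R)$ with $\int_{B_L}\theta(u_n)|\nabla u_n|^2\dd x\le\pi/\alpha$ for all $n$. Lemma \ref{lem:majorant} gives $f(u_n)\le C|x|^{-1/2}$ in $B_L$, hence in $B_R$, and so $f(u_n)\to f(u)$ in $L^3(B_R)$ by dominated convergence.

Thus $u\mapsto f(u)$ is continuous from $H_R$ to $L^3(B_R)$. As $H_R\hookrightarrow L^6(B_R)$, the map $u\mapsto F(u)$ is of class $C^1$ from $H_R$ to $L^2(B_R)$, with derivative $v\mapsto f(u)v$. This map and its derivative vanish at $u=0$. Finally, $V$ is its composition with a bounded quadratic form on $L^2(B_R)$, because $\ln|x-y|\in L^2(B_R\times B_R)$. All the assertions follow.
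\end{proof}

For $u\in H_R$, the function $h(u)$ belongs to $H_R$ and $\|h(u)\|\le C\|u\|$. Since $fh=F$ and $h'=1-\theta$, the nonlocal terms cancel in the combination
\begin{equation}\label{identity}
2\cI(u)-\cI'(u)[h(u)]=\intd\theta(u)|\nabla u|^2\dd x=:E(u)\,,
\end{equation}
and $E(u)\ge\tau\|u\|^2$.

\section{Analysis of Palais-Smale sequences}\label{sec:PS}

\subsection{Mountain pass level estimate}
Since there is no mass term, dilations do not change the norm. We use this to make $V$ large on a Moser function, which is why no threshold appears in $(f_4')$.

\begin{Lem}\label{lem:level}
There exist $R_0\ge3$, $K>0$ with $\alpha_0K<4\pi$, and a continuous path in $H_{R_0}$ which starts at $0$, ends at a point $e$ with $\cI(e)<0$, and along which $2\cI<K$.
\end{Lem}
\begin{proof}
For $w\in H_1$ and $\sigma\ge1$ let $w_\sigma:=w(\cdot/\sigma)$. A change of variables gives
\begin{equation}\label{dilation}
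\|w_\sigma\|=\|w\|\,,\qquad V(w_\sigma)=\sigma^4\big(V(w)-M(w)^2\ln\sigma\big)\,.
\end{equation}
Since $w$ vanishes outside $B_1$, \eqref{Newton} gives
\begin{equation}\label{V:lower}
V(w)\ge\ln\frac1\rho\,\Big(\int_{B_\rho}F(w)\dd x\Big)^2\ge0\qquad\text{for }0<\rho\le1\,.
\end{equation}
We claim that $w\in H_1$ and $\sigma\ge1$ can be chosen so that
\begin{equation}\label{claim}
V(w_\sigma)>\|w\|^2\qquad\text{and}\qquad\alpha_0\|w\|^2\le4\pi\,.
\end{equation}
This suffices. Indeed, after replacing $w$ by $(1-\varepsilon)w$ with $\varepsilon>0$ small, both inequalities are strict. Follow the segment from $0$ to $w$, and then the curve $w_t$, $1\le t\le\sigma$. By \eqref{V:lower} and \eqref{dilation}, $V\ge0$ on this path, so that $2\cI\le\|w\|^2$ on it. Its endpoint $e:=w_\sigma$ has $\cI(e)<0$. We may then take $R_0:=\sigma+3$ and $K$ slightly larger than $\|w\|^2$.

\smallskip
\noindent\textbf{Subcritical case.} Fix $\psi\in H_1$ equal to $1$ on $B_{1/2}$. By \eqref{V:lower}, $V(s\psi)\ge(\pi/4)^2F(s)^2\ln2$. Since $F(s)/s\to+\infty$, \eqref{claim} holds with $\sigma=1$ and $w=s\psi$ for large $s$.

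\smallskip
\noindent\textbf{Critical case.} By $(f_4')$ there are $\kappa>0$ and arbitrarily large $s>1$ such that $\pi F(s)\e^{-\alpha_0s^2}\ge\kappa s^{-p}$. For such $s$ set
\[
w(x):=\min\Big\{s,\ \frac2{\alpha_0s}\ln^+\frac1{|x|}\Big\},\qquad\rho:=\e^{-\alpha_0s/2},\qquad A:=\int_{B_\rho}F(w)\dd x\,.
\]
Then $\|w\|^2=4\pi/\alpha_0$. We have $w=s$ on the ball of radius $\e^{-\alpha_0s^2/2}<\rho$, and $w\le1$ outside $B_\rho$. Hence
\[
A\ge\kappa s^{-p},\qquad M(w)-A\le C\int_{B_1}w^p\dd x\le Cs^{-p}\int_{B_1}\ln^p\frac1{|x|}\dd x\,,
\]
so that $M(w)\le C_0A$ with $C_0$ independent of $s$. Choose $\sigma:=s^{p/2}$, so that $\sigma^4A^2\ge\kappa^2$. By \eqref{dilation} and \eqref{V:lower},
\[
V(w_\sigma)\ge\sigma^4A^2\Big(\frac{\alpha_0}2\,s-\frac p2\,C_0^2\ln s\Big).
\]
The right-hand side tends to $+\infty$ with $s$, and \eqref{claim} follows.
\end{proof}

From now on $R_0$ and $K$ are fixed, and so is $\alpha>\alpha_0$ such that
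\[
\nu:=\frac{\alpha K}{2\pi}<2\,.
\]

\subsection{Compactness}

\begin{Prop}\label{prop:ball}
For every $R\ge R_0$, the functional $\cI$ has a critical point $u_R\in H_R\setminus\{0\}$ with $E(u_R)\le K$.
\end{Prop}
\begin{proof}
By Proposition \ref{prop:C1}, $\cI(u)\ge\frac14\|u\|^2$ near $0$ in $H_R$. Lemma \ref{lem:level} and Proposition \ref{MP} therefore provide $\{u_n\}_n\subset H_R$ with $\cI(u_n)\to c\in(0,K/2)$ and $\cI'(u_n)\to0$. By \eqref{identity},
\[
\tau\|u_n\|^2\le E(u_n)=2c+o(1)\,(1+\|u_n\|)\,.
\]
So $\{u_n\}_n$ is bounded, and $E(u_n)\le K$ for large $n$. Along a subsequence $u_n\rightharpoonup u$ in $H_R$ and $u_n\to u$ a.e. Lemma \ref{lem:majorant} and \eqref{radial}, both with $L=R$, give
\[
f(u_n)+F(u_n)\le C|x|^{-\nu},\qquad|u_n-u|\le C\ln^{1/2}(R/|x|)\qquad\text{in }B_R\,.
\]
As $\nu<2$, \eqref{Phi:abs} shows that $\Phi_{u_n}$ is bounded in $B_R$ uniformly in $n$. By dominated convergence,
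\[
\intd\nabla u_n\cdot\nabla(u_n-u)\dd x=\cI'(u_n)[u_n-u]+\int_{B_R}\Phi_{u_n}f(u_n)(u_n-u)\dd x\to0\,.
\]
Hence $u_n\to u$ in $H_R$. It follows that $\cI'(u)=0$ and $\cI(u)=c>0$, and \eqref{identity} gives $E(u)=2c<K$.
\end{proof}

\section{Existence in the plane: Proof of Theorem \ref{thm:eq}}\label{sec:existence}

\subsection{Estimates independent of the radius}

\begin{Lem}\label{lem:ode}
The function $u=u_R$ is nonnegative and nonincreasing, and
\begin{equation}\label{ode}
-2\pi r\,u'(r)=\mu(r):=\int_{B_r}\Phi_uf(u)\dd x\ge0\qquad\text{for }0<r\le R\,.
\end{equation}
\end{Lem}
\begin{proof}
Testing $\cI'(u)=0$ with $\min\{u,0\}$ gives $u\ge0$. Testing with $v(x)=\int_{|x|}^R\psi(t)\dd t$, where $\psi\in C^\infty_c(0,R)$, and using Fubini's theorem, we obtain $\int_0^R(2\pi ru'+\mu)\psi\dd r=0$. Since $\mu$ is continuous, $u\in C^1(0,R]$ and the equality in \eqref{ode} holds.

As $\Phi_u$ is nonincreasing and $f(u)\ge0$, the function $\mu$ is first nondecreasing and then nonincreasing. Moreover $\mu(0)=0$, and $\mu(R)\ge0$ because $u\ge0=u(R)$. Hence $\mu\ge0$ on $[0,R]$, that is, $u'\le0$.
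\end{proof}

\begin{Prop}\label{prop:uniform}
There is $C>0$, independent of $R\ge R_0$, such that
\[
u_R(0)\ge\frac1C\,,\qquad u_R(r)\le C(1+r)^{-\frac4{2p-1}},\qquad|u_R'(r)|\le Cr\quad(r\ne R)\,.
\]
\end{Prop}
\begin{proof}
Write $u=u_R$. No constant in this proof depends on $R$.

\smallskip
\noindent\textbf{Step 1.} We show that
\begin{equation}\label{key}
r^4F(u(r))f(u(r))\le\mu(2)\le C\qquad\text{for all }r\ge3\,.
\end{equation}
The first inequality is trivial for $r\ge R$, so let $3\le r<R$. Since $u$ is nonincreasing, $M(u)\ge\pi r^2F(u(r))$ and $f(u)\ge f(u(r))$ in $B_r$. By \eqref{Phi:upper}, $-\Phi_u\ge M(u)\ln2$ outside $B_2$. As $\mu(r)\ge0$,
\[
\mu(2)\ge\mu(2)-\mu(r)=\int_{B_r\setminus B_2}(-\Phi_u)f(u)\dd x\ge\pi^2(\ln2)\,r^2(r^2-4)F(u(r))f(u(r))\,,
\]
and $\pi^2(\ln2)(r^2-4)\ge r^2$ for $r\ge3$. For the second inequality, note that $\Phi_u\le0$ outside $B_1$ by \eqref{Phi:upper}. So $\mu$ is nonincreasing on $[1,2]$, and
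\[
\frac K\tau\ge\|u\|^2\ge\int_1^2\frac{\mu(r)^2}{2\pi r}\dd r\ge\frac{\ln2}{2\pi}\,\mu(2)^2.
\]

\smallskip
\noindent\textbf{Step 2.} We show that $a:=u(0)=\sup u$ is at most $C$. Since $F(s)f(s)\to+\infty$ as $s\to+\infty$, \eqref{key} gives $u(3)\le C$. Lemma \ref{lem:majorant} with $L=3$ then yields $f(u)+F(u)\le C|x|^{-\nu}$ in $B_3$. Hence $\Phi_u\le C$ by \eqref{Phi:upper}, and $\mu(r)\le Cr^{2-\nu}$ for $r\le3$. As $\nu<2$,
\[
a=u(3)+\int_0^3\frac{\mu(r)}{2\pi r}\dd r\le C\,.
\]

\smallskip
\noindent\textbf{Step 3.} By Step 2, $f(s)\asymp s^{p-1}$ and $F(s)\asymp s^p$ on $(0,a]$, uniformly in $R$. Thus $\Phi_u\le Ca^p$ by \eqref{Phi:upper}, and $\mu(r)\le Ca^{2p-1}r^2$. Inserting this bound into \eqref{ode} and \eqref{key}, and using $u\le a$ for $r\le3$, we get
\begin{equation}\label{scaled}
|u'(r)|\le Ca^{2p-1}r\,,\qquad u(r)\le Ca\,(1+r)^{-\frac4{2p-1}}.
\end{equation}
Since $a\le C$, these are the required upper bounds. By the second of them, there is $L$ independent of $R$ with $u(L)\le a/2$. The first then gives
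\[
\frac a2\le u(0)-u(L)\le CL^2a^{2p-1}.
\]
As $u\not\equiv0$ we have $a>0$, and so $a^{2p-2}\ge1/(2CL^2)$.
\end{proof}

\subsection{Passage to the limit}
By Proposition \ref{prop:uniform} and the Arzel\`a-Ascoli theorem, there are $R_n\to+\infty$ such that $u_n:=u_{R_n}$ converges locally uniformly in $\R^2$. The limit $u$ is radial, nonnegative and nonincreasing, it has $u(0)>0$, and it satisfies the decay estimate of Theorem \ref{thm:eq}. From $\|\nabla u_n\|_2^2\le K/\tau$ we get $\nabla u\in L^2(\R^2)$. Furthermore,
\begin{equation}\label{dominant}
u_n^p+F(u_n)\le C(1+|x|)^{-\frac{4p}{2p-1}},\qquad\text{where}\quad\frac{4p}{2p-1}>2\,,
\end{equation}
and the same bound holds for $u$. Hence $u\in X$, and \eqref{Phi:abs} gives
\begin{equation}\label{Phi:omega}
|\Phi_u|\le C\omega\quad\text{in }\R^2.
\end{equation}

By \eqref{Newton}, \eqref{dominant} and dominated convergence, $\Phi_{u_n}\to\Phi_u$ locally uniformly. We may therefore pass to the limit in the integrated form of \eqref{ode}:
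\[
u(r)=u(0)-\int_0^r\frac1{2\pi t}\int_{B_t}\Phi_uf(u)\dd x\dd t\qquad\text{for all }r>0\,.
\]
Since $\Phi_uf(u)$ is radial and continuous, this means that $u\in C^2(\R^2)$ and that \eqref{equation} holds pointwise. If $u(r_0)=0$ for some $r_0>0$, then also $u'(r_0)=0$, because $u\ge0$. As $f\in C^1$ and $f(0)=0$, uniqueness for the initial value problem for $u''+u'/r+\Phi_u(r)f(u)=0$ would force $u\equiv0$. So $u$ is positive.

It remains to check \eqref{weak}. It holds for compactly supported $\varphi\in X$, by integration by parts. Both sides are continuous in $\varphi\in X$: for the right-hand side, use $|\Phi_u|f(u)\le C\omega u^{p-1}$ and H\"older's inequality. Finally, compactly supported functions are dense in $X$. Indeed, let $\chi\in C^\infty_c(\R^2)$ equal $1$ near $0$, and put $\chi_L:=\chi(\cdot/L)$. For every $\varphi\in X$,
\[
\|\varphi\nabla\chi_L\|_2\le\|\varphi\|_p\|\nabla\chi_L\|_{\frac{2p}{p-2}}=CL^{-2/p}\|\varphi\|_p\,,
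\]
so $\chi_L\varphi\to\varphi$ in $X$ as $L\to+\infty$. Theorem \ref{thm:eq} is proved.\qed

\section{From the equation to the system: Proof of Theorem \ref{thm:sys}}\label{sec:system}

By \eqref{Phi:omega}, $\Phi_u\in L_s(\R^2)$ for every $s>0$, and the first equation of \eqref{system} is \eqref{weak}. If $\varphi$ is a Schwartz function, then
\[
\intd\ln|x-y|\,\Delta\varphi(x)\dd x=2\pi\varphi(y)\,,\qquad\intd\big|\ln|x-y|\big|\,|\Delta\varphi(x)|\dd x\le C\omega(y)\,.
\]
Since $\omega F(u)$ is integrable by \eqref{dominant}, Fubini's theorem gives
\[
\intd\Phi_u\,(-\Delta\varphi)\dd x=\intd F(u(y))\intd\ln|x-y|\,\Delta\varphi(x)\dd x\dd y=2\pi\intd F(u)\varphi\dd y\,,
\]
which is the second equation.\qed

\end{document}
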